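\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{mythm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

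\title[Large fundamental Fourier coefficients]{Failure of the Resnikoff--Salda\~na bound at fundamental vectors for cusp forms on orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Resnikoff--Salda\~na bound says that no Fourier coefficient of a cusp form on a tube domain is much larger than the mean. Lifts violate it at indices with large square factors, but are compatible with it at fundamental indices. We show that the bound is false at fundamental indices as well, for orthogonal groups of signature $(2,n+2)$ and every $n\geq3$. For unimodular lattices we give explicit cusp forms of weight $k$ whose coefficients at discriminants $D=p_1p_2$ have order $D^{k/2-1}$, against the predicted $D^{k/2-(n+2)/4+\varepsilon}$, and we prove an asymptotic formula for them. This also yields a counterexample on the exceptional domain.
\end{abstract}
\maketitle

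\section{Introduction}

Resnikoff and Salda\~na in \cite[Conjecture IV]{RS} proposed that the Fourier coefficients of a Siegel cusp form of degree $g$ and weight $k$ satisfy
\[
A(T)\ll_\varepsilon(\det T)^{k/2-(g+1)/4+\varepsilon}.
\]
The exponent is that of the Rankin--Selberg mean, so the same question can be asked on any tube domain. For $g=1$ it is Deligne's theorem. In higher degree the known upper bounds are much weaker; see Kohnen \cite{Koh93}, B\"ocherer and Kohnen \cite{BK}, and the recent work of Wang and Yi \cite{WY}.

The conjecture needs a restriction. It fails for Saito--Kurokawa lifts \cite{BR} and for Ikeda lifts \cite{Koh04}; see also Das and Kohnen \cite{DK}. In these examples the large coefficients sit at indices whose discriminants have large square factors, and they come from large Hecke eigenvalues. At fundamental indices the coefficients of these lifts are those of a form in one variable, and they are expected to obey the bound. One is left with the following question: \emph{does the Resnikoff--Salda\~na bound hold at fundamental indices?} We know of no earlier counterexample on any tube domain.

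We answer this question negatively for the orthogonal domains of every dimension at least $5$, and for the exceptional domain. Our method gives nothing in dimensions $3$ and $4$, and the question remains open for Siegel and Hermitian cusp forms.

To state the results, let $L$ be a maximal even positive definite lattice of rank $n$, with quadratic form $Q$. Give $L_0=\Z\times L\times\Z$ the form $Q_0(N,r,m)=Nm-Q(r)$. A cusp form $F\in S_k(\Gamma)$ for the associated orthogonal group of signature $(2,n+2)$ has Fourier coefficients $A_F(\xi)$, indexed by vectors $\xi\in L_0^*$ of positive norm. Hecke's bound is $A_F(\xi)\ll Q_0(\xi)^{k/2}$, and the Resnikoff--Salda\~na bound reads
\begin{equation}\label{RSbound}
A_F(\xi)\ll_\varepsilon Q_0(\xi)^{k/2-(n+2)/4+\varepsilon}.
\end{equation}
We call $\xi$ \textbf{fundamental} if it is primitive in $L_0^*$ and the numerator of $Q_0(\xi)$ is square-free. When $n$ is even, Maass lifts satisfy \eqref{RSbound} at all primitive vectors, by Deligne's theorem. Our main result is a criterion for \eqref{RSbound} to fail. In a simplified form it says the following.

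\begin{mythm}{6.1}
Let $n\geq3$. For every sufficiently large even $k$ there is $F\in S_k(\Gamma)$ with these properties.
\begin{enumerate}
\item[(i)] $|A_F(\xi)|\gg Q_0(\xi)^{k/2-1}$ along a sequence of primitive vectors with $Q_0(\xi)\to\infty$.
\item[(ii)] For every $0<\theta<(n-2)/6$, we have $|A_F(\xi)|\gg Q_0(\xi)^{k/2-(n+2)/4+\theta}$ along a sequence of fundamental vectors with $Q_0(\xi)\to\infty$.
\end{enumerate}
\end{mythm}

For unimodular lattices we reach the exponent of (i) at fundamental vectors.

\begin{mythm}{7.4}
Let $L$ be unimodular. Let $F$, of weight $k$, be the product of the Eisenstein series of singular weight with the Maass lift of a Hecke eigen cusp form. Then for a positive proportion of the pairs of primes $p_1,p_2\leq X$ there is a fundamental vector $\xi$ with
\[
Q_0(\xi)=p_1p_2,\qquad |A_F(\xi)|\gg Q_0(\xi)^{k/2-1}.
\]
\end{mythm}

Thus no saving greater than $1$ over Hecke's exponent is possible here, however large $n$ is. We do not prove a matching upper bound for general $F$.

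The proof of Theorem 6.1 starts from the adjoint of the index raising operator $V_p$. This was computed by Kohnen and Skoruppa in \cite{KS} and, for lattice index, by Psyroukis in \cite{Psy}, who also sorts the resulting vectors into classes. The adjoint is the trace of a Jacobi form on $\Gamma_0(p)$, and we study that form before taking the trace. At one cusp, each of its coefficients is a sum of about $p^{n-1}$ coefficients of $F$ from a fixed finite set of classes, so it is typically of size $p^{n-1}$. At the other cusp, its coefficients are single coefficients of $F$. Some of these must then be large. To reach square-free indices we use a sieve of the kind found in \cite{Saha} and \cite{AD}. Theorem 7.4 rests on an exact formula instead. The sums in it resemble the coefficients of the Miyawaki type lifts of \cite{KY2}.

Section \ref{prelim} fixes our conventions. In Section \ref{FJ} we construct the form on $\Gamma_0(p)$, and in Section \ref{mean} we find its behaviour as $p\to\infty$. Section \ref{onevar} contains estimates for cusp forms in one variable, which we use in Section \ref{large} to prove the main theorem. Section \ref{examples} treats the unimodular lattices and the exceptional domain, and depends only on Section \ref{prelim}.

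\begin{notation}
We write $e(z)=e^{2\pi iz}$, and $\tau=x+iy$ for a point of the upper half plane $\HH$. The letters $p$ and $\ell$ denote primes. The standard generators of $\SL(\Z)$ are $S$ and $T$, and $\iota(M)=[\SL(\Z):\Gamma_0(M)]$. For a scalar or vector valued cusp form $g$ of weight $\kappa$, $\|g\|^2$ is the \emph{mean value} of $|g|^2y^\kappa$ on a quotient of $\HH$ of finite volume, and $\langle\,,\rangle$ is the corresponding inner product. These do not depend on the group. Implied constants may depend on $L$, $k$ and $F$, but never on $p$.
\end{notation}

\section{Preliminaries}\label{prelim}

Let $L$ be an even positive definite lattice of rank $n\geq3$ and level $q$. We assume that $L$ is maximal, that is, $Q(r)\notin\Z$ for $r\in L^*\setminus L$. We write $(\,,)$ for the bilinear forms of both $L$ and $L_0$, and put
\[
\cD=L_0^*/L_0\cong L^*/L,\qquad \cP=\{(N,r,m)\in L_0\otimes\R\mid Q_0(N,r,m)>0,\ m>0\}.
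\]
Let $L_1$ be the sum of $L_0$ and a hyperbolic plane. Let $\Gamma$ and $\Gamma_0$ consist of those isometries of $L_1$ and $L_0$, respectively, which lie in the identity component of the real orthogonal group and act trivially on $\cD$. A cusp form $F\in S_k(\Gamma)$ is a function on $L_0\otimes\R+i\cP$ with an expansion
\[
F(Z)=\sum_{\xi\in L_0^*\cap\cP}A_F(\xi)e((\xi,Z)),\qquad A_F(\gamma\xi)=A_F(\xi)\quad(\gamma\in\Gamma_0).
\]
We set $\kappa=k-n/2$ and assume $\kappa\geq5/2$. The exponent in \eqref{RSbound} is then $(\kappa-1)/2+\varepsilon$.

Let $\mathcal V$ be the set of primitive isotropic vectors of $L_0$ in the closure of $\cP$. By maximality, $(v,L_0)=\Z$ for $v\in\mathcal V$. Hence $v$ lies in a unimodular hyperbolic plane. Let $v_1,\dots,v_h$ represent the finitely many $\Gamma_0$-orbits in $\mathcal V$. For each $j$ we fix coordinates
\begin{equation}\label{split}
L_0=\Z\times L^{(j)}\times\Z,\qquad v_j=(1,0,0),
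\end{equation}
where $L^{(j)}$ is positive definite and $L^{(j)*}/L^{(j)}=\cD$. We write $(N,r,m)_j$ for a vector in these coordinates; its product with $v_j$ is $m$. The stabiliser of $v_j$ in $\Gamma_0$ contains the group of translations
\begin{equation}\label{transl}
(N,r,m)_j\longmapsto(N+(r,\lambda)+mQ(\lambda),\,r+m\lambda,\,m)_j,\qquad\lambda\in L^{(j)},
\end{equation}
with finite index $t_j$.

Let $\rho$ be the Weil representation of $L_0$ on $\C[\cD]=\bigoplus\C\ee_\mu$. It is unitary, and we need two standard facts about it (see \cite{Bor00}).
\begin{enumerate}
\item[(W1)] Up to scalars, $\rho$ factors through $\SL(\Z/q\Z)$ and is the tensor product of the representations attached to the $\ell$-parts $\cD_\ell$, $\ell\mid q$. On each factor $S$ acts as a Fourier transform.
\item[(W2)] A matrix which is diagonal modulo $q$ sends each $\ee_\mu$ to a multiple of $\ee_{t\mu}$, for some $t$ prime to $q$. The group $\Gamma(q)$ acts trivially. For odd $n$ we have $4\mid q$, and $\Gamma(q)$ is lifted by the theta multiplier.
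\end{enumerate}
We write $B|\gamma$ for the action of $\SL(\Z)$ of weight $\kappa$ and type $\rho$, and $S_\kappa(\rho)$ for the space of cusp forms. Put $\vartheta_\mu(\tau,z)=\sum_{s\in\mu+L}e(Q(s)\tau+(s,z))$. The map $B\mapsto\sum_\mu B_\mu\vartheta_\mu$ carries this action to the action on Jacobi forms of weight $k$ and index $L$.

The \textbf{Maass lift} of $\sum c(D,\mu)e(D\tau)\ee_\mu\in S_\kappa(\rho)$ is the cusp form $G\in S_k(\Gamma)$ with
\begin{equation}\label{maass}
A_G(\xi)=\sum_{d\geq1,\ \xi/d\in L_0^*}d^{k-1}c\bigl(Q_0(\xi)/d^2,\ \xi/d\bigr);
\end{equation}
see \cite{Gri} and \cite[Theorem 14.3]{Bor98}.

\section{Fourier--Jacobi coefficients of prime index}\label{FJ}

Fix $F\in S_k(\Gamma)$ and a prime $p\nmid2q$. In the coordinates \eqref{split}, we use the same letter for $\mu\in\cD$ and for a representative in $L^{(j)*}$.

\begin{defn}
We define $B=B_{F,p}:\HH\to\C[\cD]$ by
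\[
B_\mu(\tau)=\sum_{j=1}^h\frac1{t_j}\sum_{r\in(\mu+L^{(j)})/pL^{(j)}}\ \sum_{N\in\Z}A_F((N,r,p)_j)\,e\bigl((Np-Q(r))\tau\bigr).
\]
\end{defn}

\begin{proposition}\label{twocusps}
$B$ is a cusp form of weight $\kappa$ and type $\rho$ for $\Gamma_0(p)$, and
\begin{equation}\label{zerocusp}
(B|S)_\mu(\tau)=p^{n-k}\sum_{j=1}^h\frac1{t_j}\sum_{N\in\Z}A_F((N,p\mu,p)_j)\,e\bigl((N/p-Q(\mu))\tau\bigr).
\end{equation}
\end{proposition}

\begin{proof}
We treat one $j$ at a time and drop it from the notation. The Fourier--Jacobi coefficient
\[
\phi_p(\tau,z)=\sum_{N,r}A_F(N,r,p)e(N\tau+(r,z))
\]
is a Jacobi cusp form of weight $k$ for the form $pQ$. Put $\varphi(\tau,z)=\phi_p(p\tau,z)$, and let the Jacobi group act in weight $k$ and index $L$. In particular,
\[
(\varphi|[\lambda,\lambda'])(\tau,z)=e(Q(\lambda)\tau+(\lambda,z))\,\varphi(\tau,z+\lambda\tau+\lambda').
\]
The transformation laws of $\phi_p$ show that $\varphi$ is invariant under $\Gamma_0(p)\ltimes(pL\times L)$, and that $(\varphi|S)(\tau,z)=p^{-k}\phi_p(\tau/p,z/p)$. Hence
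\[
\psi=\sum_{\lambda\in L/pL}\varphi|[\lambda,0]
=\sum_{\lambda\in L/pL}\sum_{N,r}A_F(N,r,p)\,e\bigl((Np-Q(r)+Q(r+\lambda))\tau+(r+\lambda,z)\bigr)
\]
is invariant under $\Gamma_0(p)\ltimes(L\times L)$. By \eqref{transl}, the coefficient of $\vartheta_\mu$ in $\psi$ is the inner double sum in the definition of $B_\mu$. Moreover,
\[
\psi|S=p^{-k}\sum_{\lambda\in L/pL}\phi_p\Bigl(\frac\tau p,\frac{z+\lambda}p\Bigr)
=p^{n-k}\sum_{N\in\Z,\ s\in L^*}A_F(N,ps,p)\,e(N\tau/p+(s,z)).
\]
This gives \eqref{zerocusp}. Only positive exponents occur at the two cusps, so $B$ is cuspidal.
\end{proof}

The trace $\Tr\,B=B+\sum_{i\bmod p}B|ST^i$ lies in $S_\kappa(\rho)$. Its two parts correspond to the two terms in the formula for $V_p^*$ in \cite{KS} and \cite[Proposition 4.1]{Psy}. We are interested in the complement
\[
B^0=B-\frac1{p+1}\Tr\,B .
\]

\begin{lemma}\label{newpart}
In the Fourier expansion of $B^0|S$, the terms with $p\nmid N$ are those of \eqref{zerocusp}. The terms with $p\mid N$ add up to $-B^0/p$.
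\end{lemma}

\begin{proof}
The matrix $T$ multiplies the $N$th term by $e(N/p)$. So $\Tr\,B$ has only terms with $p\mid N$, which gives the first claim. The terms of $B^0|S$ with $p\mid N$ add up to $p^{-1}\sum_iB^0|ST^i$. This equals $-B^0/p$, because $\Tr\,B^0=0$.
\end{proof}

\section{Relation to isotropic vectors}\label{mean}

We now let $p\to\infty$ in the expansion of $B$ at infinity. For $\xi\in L_0^*\cap\cP$, let $\epsilon(\xi)$ be the order of its stabiliser in $\Gamma_0$, and put
\[
R(\xi;p)=\#\{v\in\mathcal V\mid(v,\xi)=p\}.
\]
Count the $\Gamma_0$-orbits of pairs $(\xi,v)$ with $(v,\xi)=p$, each weighted by the inverse order of its stabiliser. Doing this first by $v$ and then by $\xi$, we obtain
\begin{equation}\label{Bclasses}
B(\tau)=\sum_{\xi\in\Gamma_0\backslash(L_0^*\cap\cP)}\frac{R(\xi;p)A_F(\xi)}{\epsilon(\xi)}\,e(Q_0(\xi)\tau)\,\ee_{\xi}.
\end{equation}
Only finitely many classes $\xi$ have a given norm.

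\begin{lemma}\label{count}
For fixed $\xi$, the limit $\mathfrak s(\xi)=\lim_{p\to\infty}p^{1-n}R(\xi;p)$ exists. It is positive if $\xi$ is primitive in $L_0^*$, and zero otherwise.
\end{lemma}

\begin{proof}
If $\xi$ is imprimitive, then $R(\xi;p)=0$ for large $p$. Let $\xi$ be primitive. Choose $u\in L_0$ with $(u,\xi)=1$, and let $K=L_0\cap\xi^\perp$, a definite lattice of rank $n+1\geq4$. Up to $O(1)$ imprimitive solutions, $R(\xi;p)$ counts the $x\in K$ with $Q_0(pu+x)=0$. After projection to $\xi^\perp$, these are the vectors of norm $-p^2/(4Q_0(\xi))$ in one of finitely many cosets of $K$.

The theta series of such a coset differs from its genus average by a cusp form of weight $(n+1)/2$, and the genus average is given by Siegel's formula (see \cite{Shi04}). Any improvement on Hecke's bound shows that the cusp form contributes $o(p^{(n+1)/2})$. This is $o(p^{n-1})$, since $n\geq3$. Therefore
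\[
R(\xi;p)=c(\xi)\,p^{n-1}\prod_\ell\sigma_\ell(p)+o(p^{n-1}),
\]
where $c(\xi)>0$ and $\sigma_\ell(m)$ is the $\ell$-adic density of the equation $Q_0(mu+x)=0$.

For $\ell\neq p$, the substitution $x\mapsto px$ gives $\sigma_\ell(p)=\sigma_\ell(1)$. At almost all primes $K$ is unimodular, and the usual formulas give $\sigma_\ell(1)=1+O(\ell^{-2})$ and $\sigma_p(p)=1+O(p^{-1})$. So the limit is $c(\xi)\prod_\ell\sigma_\ell(1)$.

The lattice $L_0$ is spanned by the isotropic vectors $(1,0,0)$ and $(Q(\lambda),\lambda,1)$, $\lambda\in L$. For each $\ell$, the product of one of them with $\xi$ is an $\ell$-adic unit. Rescaling this vector gives a non-singular solution of $Q_0(u+x)=0$ over $\Z_\ell$. Hence $\sigma_\ell(1)>0$.
\end{proof}

\begin{defn}
The \textbf{mean series} of $F$ is the formal series
\[
\cM_F=\sum_{\xi\in\Gamma_0\backslash(L_0^*\cap\cP)}\frac{\mathfrak s(\xi)A_F(\xi)}{\epsilon(\xi)}\,e(Q_0(\xi)\tau)\,\ee_\xi .
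\]
\end{defn}

For a Maass lift, \eqref{maass} and the definition of $B$ show that $\cM_F$ is a multiple of the form which is lifted. In general $\cM_F$ need not be modular.

\begin{proposition}\label{bigB}
If $\cM_F\notin S_\kappa(\rho)$, then for all large $p$
\[
\sup_{0\leq x\leq1}|B^0(x+i)|\gg p^{n-1},\qquad\|B^0\|^2\gg p^{2n-3}.
\]
\end{proposition}

\begin{proof}
The forms in $S_\kappa(\rho)$ which agree with $\cM_F$ at all exponents $\leq D$ make up an affine subspace. These subspaces decrease with $D$ and have empty intersection, so one of them, say for $D=D_1$, is empty. The truncation of $\cM_F$ at $D_1$ then has positive distance from the space of truncations of $S_\kappa(\rho)$.

By \eqref{Bclasses} and Lemma \ref{count}, $p^{1-n}B\to\cM_F$ coefficientwise. Also $B-B^0\in S_\kappa(\rho)$. So $B^0$ has a coefficient $\gg p^{n-1}$ at some exponent $\leq D_1$, which gives the first bound. The second follows from Parseval's identity on the region $0\leq x<1$, $y>1$. This region embeds in $\Gamma_0(p)\backslash\HH$, which has volume $\pi(p+1)/3$.
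\end{proof}

\begin{proposition}\label{existence}
For every sufficiently large even $k$ there is $F\in S_k(\Gamma)$ with $\cM_F\notin S_\kappa(\rho)$.
\end{proposition}

\begin{proof}
Let $\xi_0\in L_0^*\cap\cP$ have the least possible norm $D_0$. It is primitive, so we can choose $\xi_1\in\cP$ such that $\xi_0,\xi_1$ are part of a basis of $L_0^*$. Put $C=(\xi_0,\xi_1)/(2\sqrt{D_0})$, so that $C\geq\sqrt{Q_0(\xi_1)}$. For $a\geq1$ the vector $\eta_a=(a-1)\xi_0+\xi_1$ is primitive, and
\[
\sqrt{Q_0(\eta_a)}\leq(a-1)\sqrt{D_0}+C.
\]

As the even integer $k'$ tends to infinity, the Poincar\'e series in $S_{k'-n/2}(\rho)$ attached to $e(D\tau)(\ee_\mu+\ee_{-\mu})$ tends to this function, uniformly on $y=2$. So there is an even $k_0$ such that, for all even $k'\geq k_0$, some form in $S_{k'-n/2}(\rho)$ has the coefficient $1$ at every admissible pair $(D,\mu)$ with $0<D\leq C^2$. By \eqref{maass}, its lift $G_{k'}$ has positive coefficients at all $\xi\in L_0^*\cap\cP$ with $Q_0(\xi)\leq C^2$.

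Write $k=(a-1)k_0+k'$ with $k_0\leq k'<2k_0$, and let $F=G_{k_0}^{a-1}G_{k'}$. The function $\sqrt{Q_0}$ is superadditive on $\cP$. Hence $A_F(\xi)=0$ for $Q_0(\xi)<a^2D_0$. For the same reason, if $Q_0(\xi)\leq Q_0(\eta_a)$ and $\xi$ is a sum of $a$ vectors of $L_0^*\cap\cP$, then each of them has norm at most $C^2$. So $A_F(\xi)\geq0$ for such $\xi$, and $A_F(\eta_a)>0$. It follows that $\cM_F\neq0$, and that all its exponents are at least $a^2D_0$.

For large $k$ we have $a^2D_0>\kappa/12$. No non-zero $g\in S_\kappa(\rho)$ vanishes to this order. Indeed, the invariant subharmonic function $|g|^2|\Delta|^{-\kappa/6}$ would tend to $0$ at the cusp.
\end{proof}

\section{Estimates for cusp forms in one variable}\label{onevar}

In this section $\kappa\geq5/2$ is integral or half-integral, and $4\mid M$ in the second case. For a cusp form $g$ such that $|g|^2y^\kappa$ is $\Gamma_0(M)$-invariant, put
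\[
\cN(g,X)=\int_{1/X}^\infty\int_0^1|g|^2y^{\kappa-2}\,dx\,dy=\int_{\Gamma_0(M)\backslash\HH}E_X|g|^2y^{\kappa-2}\,dx\,dy.
\]
Here $E_X(\tau)$ is the number of $\gamma\in\Gamma_\infty\backslash\Gamma_0(M)$ with $\operatorname{Im}\gamma\tau>1/X$. By \cite[Lemma 2.10]{Iw} we have $E_X\leq1+10X/M$, so
\begin{equation}\label{upper}
\cN(g,X)\ll\frac{\iota(M)}M(X+M)\|g\|^2 .
\end{equation}
We write $g\in S_\kappa(\Gamma_0(M),\chi)$ as $\sum_{\nu\geq1}a(\nu)\nu^{(\kappa-1)/2}e(\nu\tau)$. Then
\[
\cN(g,X)=\sum_{\nu\geq1}|a(\nu)|^2W(\nu/X),\qquad W(t)=\int_t^\infty y^{\kappa-2}e^{-4\pi y}\,dy .
\]

\begin{lemma}\label{lower}
Fix $M_1$ and $\varepsilon>0$, and let $M=M_1p$, $X=p^{2+\varepsilon}$. If $p$ is large, then $\cN(g,X)\geq X\|g\|^2/3$ for all $g\in S_\kappa(\Gamma_0(M),\chi)$.
\end{lemma}

\begin{proof}
Write the points of $\Gamma_0(M)\backslash\HH$ as $\alpha\tau$, where $\alpha\in\Gamma_0(M)\backslash\SL(\Z)$ and $\tau$ is in the standard fundamental domain. Put $\omega=1$ if $p$ divides the lower left entry of $\alpha$, and $\omega=p$ otherwise. Since $\alpha T^{M_1\omega}\alpha^{-1}\in\Gamma_1(M)$, the Fourier exponents of $g|\alpha$ are at least $1/(4M_1\omega)$. Apply Parseval's identity at each cusp. The region $y>Y_0\omega$ then carries at most the proportion
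\[
\sup_{t\geq1/(4M_1)}W(Y_0t)/W(t)
\]
of the mass of $|g|^2y^\kappa$. We fix $Y_0$, independent of $p$ and $g$, so that this is at most $1/2$.

Let $y\leq Y_0\omega$. The number $2E_X(\alpha\tau)$ counts the coprime pairs $(c,d)$ in $\mathcal L=(M\Z\times\Z)\alpha$ for which $|c\tau+d|/\sqrt y<\sqrt X$. If $(0,d)\in\mathcal L$, then $\omega\mid d$. So, in this norm, the non-zero vectors of $\mathcal L\cap t\Z^2$ have length $\gg\lambda_t:=t/\gcd(t,p)$. The number of them in the disc is therefore
\[
\frac{\pi X}{t\operatorname{lcm}(M,t)}+O\bigl(\min(\sqrt X/\lambda_t,\ X/\lambda_t^2)\bigr).
\]
M\"obius inversion over $t$ gives
\[
E_X(\alpha\tau)=\frac{3X}{\pi\iota(M)}+O(\sqrt X\log X)=(1+o(1))\frac{3X}{\pi\iota(M)}.
\]
The volume of $\Gamma_0(M)\backslash\HH$ is $\pi\iota(M)/3$, and the lemma follows.
\end{proof}

\begin{lemma}\label{hecke}
Let $g\in S_\kappa(\Gamma_0(M),\chi)$ and $\ell\nmid M$.
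\begin{enumerate}
\item[(a)] The form in $S_\kappa(\Gamma_0(M\ell^2),\chi)$ obtained by deleting the terms with $\ell\mid\nu$ has squared norm at least $\|g\|^2/12$.
\item[(b)] With a constant depending only on $\kappa$,
\[
\sum_{\ell^2\mid\nu}|a(\nu)|^2W(\nu/X)\ll\frac{\iota(M)}M\Bigl(\frac X{\ell^2}+M\min\Bigl(1,\frac X{\ell^2}\Bigr)\Bigr)\|g\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The double coset of $\mathrm{diag}(1,\ell^2)$ consists of $\ell(\ell+1)$ cosets. Let $\mathcal T$ be $\ell^{-1}$ times the corresponding Hecke operator, formed with the unitary slash action. It acts on normalised coefficients by
\begin{equation}\label{Taction}
a(\nu)\longmapsto a(\ell^2\nu)+\alpha_\nu a(\nu)+\chi(\ell)^2a(\nu/\ell^2),\qquad|\alpha_\nu|\leq1 .
\end{equation}
The operator $\mathcal T$ is normal. For integral $\kappa$ its eigenvalues are $\chi(\ell)(t-1-1/\ell)$ with $0\leq t\leq4$, by Deligne's theorem \cite{Del}. For half-integral $\kappa\geq5/2$ they have modulus at most $2$, by the Shimura correspondence \cite{Shi73} and Deligne's theorem. In both cases $\|\mathcal T\|\leq3-1/\ell$.

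For $\ell\nmid j$, the translation by $j/\ell$ is given by a matrix in the double coset. Hence
\[
|\langle g(\cdot+j/\ell),g\rangle|=\frac{|\langle\mathcal Tg,g\rangle|}{\ell+1}\leq\frac56\|g\|^2 .
\]
The form in (a) is $g-\ell^{-1}\sum_{j\bmod\ell}g(\cdot+j/\ell)$, an orthogonal projection of $g$. Its squared norm is its inner product with $g$, which is at least $(1-1/\ell)\|g\|^2/6$.

By \eqref{Taction}, the sum in (b) is $\ll\cN(\mathcal Tg,X/\ell^2)+\cN(g,X/\ell^2)$. If $X\geq\ell^2$ we apply \eqref{upper}. Otherwise we first use $W(\nu/Y)\ll Y\,W(\nu)$ for $Y\leq1\leq\nu$, and then apply \eqref{upper} at $X=1$.
\end{proof}

\section{Large Fourier coefficients}\label{large}

Together with Proposition \ref{existence}, the next theorem gives the statement in the Introduction.

\begin{theorem}\label{main}
Let $F\in S_k(\Gamma)$ satisfy $\cM_F\notin S_\kappa(\rho)$, and let $0<\theta<(n-2)/6$. For every large prime $p$, the vectors $(N,p\mu,p)_j$ with $p\nmid N$ include
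\begin{enumerate}
\item[(i)] a primitive vector $\xi$ with $|A_F(\xi)|\gg Q_0(\xi)^{k/2-1}$;
\item[(ii)] a fundamental vector $\xi$ with $|A_F(\xi)|\gg_\theta Q_0(\xi)^{k/2-(n+2)/4+\theta}$.
\end{enumerate}
In both cases $Q_0(\xi)\geq p/q$.
\end{theorem}

\begin{proof}
A vector $\xi=(N,p\mu,p)_j\in\cP$ with $p\nmid N$ is primitive, and
\begin{equation}\label{nu}
Q_0(\xi)=p\nu/q,\qquad\nu=q(N-pQ(\mu))\in\Z_{\geq1}.
\end{equation}
It occurs in \eqref{zerocusp} with the exponent $\nu/(pq)=Q_0(\xi)/p^2$.

(i) Let $\beta$ be the supremum of $|A_F(\xi)|/Q_0(\xi)^{k/2-1}$ over these vectors. Fix a compact $S$-stable subset of $\HH$ containing the segment $[i,1+i]$. Write $\mathfrak m(C)$ for the supremum of $y^{\kappa/2}|C|$ on it, so that $\mathfrak m(B^0|S)=\mathfrak m(B^0)$. By Proposition \ref{bigB} and Lemma \ref{newpart}, for some $c>0$,
\[
p^{n-1}\ll\mathfrak m\bigl(B^0|S+B^0/p\bigr)\ll\beta\,p^{n-2}\sum_{\nu\geq1}\Bigl(\frac\nu{pq}\Bigr)^{k/2-1}e^{-c\nu/p}\ll\beta\,p^{n-1}.
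\]
Hence $\beta\gg1$.

(ii) We proceed in three steps.

\emph{Step 1: the primes dividing $q$.} Call $\mu\in\cD$ \emph{regular} if its $\ell$-part is non-zero for every $\ell\mid q$. For regular $\mu$, maximality shows that every $\ell\mid q$ divides the denominator of $Q(\mu)$, and so also that of $Q_0(\xi)$ in \eqref{nu}. Call $\nu$ \emph{good} if $p\nmid\nu$ and $\ell^2\nmid\nu$ for all $\ell\nmid q$. If $\mu$ is regular and $\nu$ is good, then $\xi$ is fundamental.

The translates under $\rho$ of the $\ee_\mu$ with $\mu$ regular span $\C[\cD]$. By (W1) it is enough to check this for each $\cD_\ell$. There it holds because the Fourier transform of any $\ee_\mu$ has a non-zero $\ee_0$-component.

Now $C=B^0|S$ is invariant under $\Gamma^0(p)$, which surjects onto $\SL(\Z/q\Z)$. So the norm of the component of $C$ along a vector of $\C[\cD]$ is unchanged when that vector is moved by $\rho$. Consequently $\|C_\mu\|\gg\|C\|=\|B^0\|$ for some regular $\mu$.

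Put $g_\mu(\tau)=C_\mu(pq\tau)$, so that $\|g_\mu\|^2=(pq)^{-\kappa}\|C_\mu\|^2$. By (W2), $g_\mu\in S_\kappa(\Gamma_1(pq^2))$, and the diamond operators permute the $g_\mu$ with $\mu$ regular, up to factors of modulus one. Thus $g_\mu$ has at most $|\cD|$ non-zero character components, and each is an average of such forms. Taking the largest, we get $g\in S_\kappa(\Gamma_0(pq^2),\chi)$ with
\begin{equation}\label{normg}
\|g\|^2\gg p^{-\kappa}\|B^0\|^2\gg p^{2n-3-\kappa}.
\end{equation}
Each Fourier coefficient of $g$ is bounded in modulus by the corresponding coefficient of some $g_\mu$ with $\mu$ regular. Let $a(\nu)$ be the normalised coefficients of $g$.

\emph{Step 2: the sieve.} Define $\varepsilon>0$ by $2\theta(3+\varepsilon)=n-2$, and put $X=p^{2+\varepsilon}$. Let $P$ be a large constant. Let $g^\flat$ be obtained from $g$ by deleting all terms whose index is divisible by a prime $\ell\leq P$ with $\ell\nmid q$. Its level is $M=M_1p$, where $M_1$ depends only on $P$ and $q$, and $\iota(M)/M\ll\log P$. Repeated use of Lemma \ref{hecke}(a) gives $\|g^\flat\|\gg_P\|g\|$.

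By Lemma \ref{lower}, $\cN(g^\flat,X)\geq X\|g^\flat\|^2/3$ for large $p$. By Lemma \ref{hecke}(b), the indices divisible by $\ell^2$ for some $\ell>P$ with $\ell\nmid M$ contribute
\[
\ll(\log P)\bigl(X/P+M\sqrt X\bigr)\|g^\flat\|^2,
\]
with a constant independent of $P$. We fix $P$ so that this is at most $X\|g^\flat\|^2/6$ for all large $p$. By Lemma \ref{newpart}, \eqref{upper} and \eqref{normg}, the indices divisible by $p$ contribute at most
\[
p^{-2}(pq)^{1-\kappa}\cN\bigl(B^0,X/(pq)\bigr)\ll p^{-2-\kappa}(X+p^2)\|B^0\|^2\ll p^{-2}X\|g\|^2 .
\]
All remaining indices are good. Hence, for large $p$,
\[
\sum_{\nu\ \mathrm{good}}|a(\nu)|^2W(\nu/X)\gg X\|g\|^2 .
\]

\emph{Step 3: conclusion.} Since $\sum_\nu(\nu/X)^{2\theta}W(\nu/X)\ll X$, some good $\nu$ satisfies $|a(\nu)|^2\gg(\nu/X)^{2\theta}\|g\|^2$. By Step 1, Lemma \ref{newpart} and \eqref{zerocusp}, there is a fundamental $\xi$ with $Q_0(\xi)=p\nu/q$ and
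\[
|A_F(\xi)|^2\gg p^{2k-2n}\,\nu^{\kappa-1}(\nu/X)^{2\theta}\,p^{2n-3-\kappa}
=p^{\,n-2-2\theta(3+\varepsilon)}(p\nu)^{\kappa-1+2\theta}\gg Q_0(\xi)^{\kappa-1+2\theta}.\qedhere
\]
\end{proof}

\begin{remark}
The forms with $\cM_F\in S_\kappa(\rho)$ make up a subspace containing the Maass space. By Proposition \ref{existence} it is proper for large even $k$. So the theorem applies to some member of any basis of the orthogonal complement of the Maass space, for example a basis of Hecke eigenforms.
\end{remark}

\section{Explicit examples}\label{examples}

\subsection{An exact formula for unimodular lattices}

Let $L$ be unimodular and put $w=n/2$, so that $4\mid w$. Let $E=\sum_{a\geq0}b(a)e(a\tau)$ be the Eisenstein series of weight $w$ for $\SL(\Z)$ with $b(0)=1$. The Eisenstein series of singular weight is the modular form of weight $w$ for $\Gamma$ given by
\[
\mathcal E(Z)=1+\sum_{v\in\mathcal V}\sum_{a\geq1}b(a)\,e(a(v,Z));
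\]
it is a multiple of the lift of the constant function \cite[Theorem 14.3]{Bor98}. Let $f=\sum a_f(j)e(j\tau)$ be a normalised Hecke eigen cusp form of weight $k_f$ for $\SL(\Z)$. Let $G_f$ be its Maass lift, of weight $k_f+w$. We take
\[
F=\mathcal E\,G_f,\qquad k=k_f+2w .
\]
Every class of even unimodular lattices of rank $n$ gives a splitting of $L_0$ as in \eqref{split}. Let $\bar A(N,m)$ be the average of $A_F(N,0,m)$ over these classes, weighted by the inverse orders of their automorphism groups. For $n=8$ there is only one class.

We regard $f$ and $E$ as homogeneous functions of lattices $\Omega\subset\C$. For distinct primes $N$ and $m$, put
\[
H_{N,m}(\Omega)=(Nm)^{k_f/2}\sum_{[\Omega:\Omega_1]=N}\ \sum_{[\Omega:\Omega_2]=m}f(\Omega_1\cap\Omega_2)E(\Omega_1)E(\Omega_2).
\]
This is a cusp form of weight $k$ for $\SL(\Z)$. We write $a_1(H)$ for the first Fourier coefficient of such a form $H$.

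\begin{proposition}\label{exact}
For distinct primes $N,m$ we have $\bar A(N,m)=(Nm)^{k/2-1}a_1(H_{N,m})$.
\end{proposition}

\begin{proof}
Let $\xi=(N,0,m)$. Then $A_F(\xi)=\sum_vA_{\mathcal E}(v)A_{G_f}(\xi-v)$, where $v=(a,r,a')$ with $a,a'\geq0$ and $Q(r)=aa'$. We have $Q_0(\xi-v)=Nm-ma-Na'$. By Siegel's formula, the weighted average of the theta series of the classes is $E$. So for $a,a'>0$ the average of $\sum_rA_{\mathcal E}(a,r,a')$ is
\[
b(1)\sum_{d\mid\gcd(a,a')}d^{w-1}b(aa'/d^2)=b(a)b(a').
\]
It is also $b(a)b(a')$ when $aa'=0$.

If $d$ divides $\xi-v$, then $d\mid Q_0(\xi)=Nm$. Also $d\leq\min(N,m)$, so $d\in\{1,m,N\}$. The case $d=m$ forces $a'=0$, $r=0$ and $\xi-v=m(j,0,1)$. The case $d=N$ is symmetric. Hence \eqref{maass} gives
\begin{multline}\label{threeterms}
\bar A(N,m)=\sum_{a,a'\geq0}b(a)b(a')a_f(Nm-ma-Na')\\
+m^{k_f+w-1}\sum_{j\geq1}a_f(j)b(N-jm)+N^{k_f+w-1}\sum_{j\geq1}a_f(j)b(m-jN),
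\end{multline}
where coefficients of negative index are zero.

Now take $\Omega=\Z\tau+\Z$, and sort the lattices $\Omega_1\cap\Omega_2$ by their intersection $d\Z$ with $\Z$. Those with $d=Nm$ and $d=N$ contribute, respectively,
\[
(Nm)^{-k/2}\sum_{t\bmod Nm}f\Bigl(\frac{\tau+t}{Nm}\Bigr)E\Bigl(\frac{\tau+t}N\Bigr)E\Bigl(\frac{\tau+t}m\Bigr),\qquad
\frac{m^{k_f/2}}{N^{k/2}}E(m\tau)\sum_{t\bmod N}f\Bigl(\frac{m(\tau+t)}N\Bigr)E\Bigl(\frac{\tau+t}N\Bigr).
\]
Their first coefficients, multiplied by $(Nm)^{k/2-1}$, are the first two terms of \eqref{threeterms}. The case $d=m$ gives the third term. The contribution of $d=1$ contains the factor $f(Nm\tau)$, so its first coefficient is zero.
\end{proof}

\subsection{The limit function}

Let $t>0$ and $u\in\widehat\Z^\times$. We say that a sequence of pairs $(N,m)$ of distinct primes \textbf{tends to} $(t,u)$ if $N,m\to\infty$, $N/m\to t$, and for every $c\geq1$ we eventually have $N\equiv um\pmod c$. Such sequences exist for all $(t,u)$, by the prime number theorem for progressions.

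\begin{proposition}\label{limit}
We have $a_1(H_{N,m})\ll1$. If $(N,m)$ tends to $(t,u)$, then $H_{N,m}$ tends to the cusp form
\begin{equation}\label{Hlimit}
H^{t,u}=\sum_{c\geq1}\ \sideset{}{^*}\sum_{d\bmod c}\ \sum_{\gamma\in\mathrm{PSL}_2(\Z)}\left.\left[\frac{t^{k_f/2}}{(c\tau+d)^w}\,f\Bigl(t\Bigl(\tau+\frac dc\Bigr)-\frac{ud}c\Bigr)\right]\right|_k\gamma,
\end{equation}
where the star means $\gcd(c,d)=1$. This form depends continuously on $(t,u)$.
\end{proposition}

\begin{proof}
Let $\omega,\omega'$ run over the primitive vectors of $\Omega$. Since $E(\Omega_1)$ is the sum of $z^{-w}/(2\zeta(w))$ over the non-zero $z\in\Omega_1$, we have
\[
E(\Omega_1)=\frac{1-N^{-w}}2\sum_{\omega\in\Omega_1}\omega^{-w}+N^{-w}E(\Omega).
\]
Each $\omega$ lies in exactly one $\Omega_1$, namely $\Z\omega+N\Omega$. The same holds for $\Omega_2$. Moreover, $(Nm)^{k_f/2}f(\Omega_1\cap\Omega_2)$ is bounded, because $f$ is a cusp form. So, locally uniformly in $\Omega$,
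\[
H_{N,m}(\Omega)=\frac14\sum_{\omega,\omega'}\frac{(Nm)^{k_f/2}}{(\omega\omega')^w}f\bigl((\Z\omega+N\Omega)\cap(\Z\omega'+m\Omega)\bigr)+O\bigl(\min(N,m)^{1-w}\bigr).
\]
The series is dominated by a multiple of $\sum|\omega\omega'|^{-w}$. This proves the bound, and lets us take the limit term by term.

After scaling and changing the basis, we may take $\Omega=\Z\tau+\Z$ and $\omega=1$. If $\omega'=\pm1$, the term is $(Nm)^{k_f/2}f(Nm\tau)$, which tends to $0$. Otherwise $\pm\omega'=c\tau+d$ with $c\geq1$. For large $m$, the intersection is then $\Z(N\tau+s)+m\Z$, where $sc=Nd-md'$ and $d'\equiv ud\pmod c$. The term is
\[
\frac{(N/m)^{k_f/2}}{(c\tau+d)^w}\,f\Bigl(\frac Nm\Bigl(\tau+\frac dc\Bigr)-\frac{ud}c\Bigr).
\]
The independent pairs $(\pm\omega,\pm\omega')$ correspond bijectively to the triples $(c,d\bmod c,\gamma)$, so we obtain \eqref{Hlimit}. The limit is a cusp form, since the space of cusp forms is finite-dimensional. Continuity follows from the same domination.
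\end{proof}

\begin{proposition}\label{nonzero}
The function $\Psi(t,u)=a_1(H^{t,u})$ is not identically zero.
\end{proposition}

\begin{proof}
Let $g$ run over the normalised Hecke eigen cusp forms of weight $k$ for $\SL(\Z)$. There is at least one, as $fE^2\neq0$. We have $\Psi=\sum_g\langle H^{t,u},g\rangle/\|g\|^2$. We shall average this over $u$ and compute its Mellin transform in $t$.

For a cusp form $h$ of weight $k_h$, put
\[
h_c(\tau)=\sideset{}{^*}\sum_{d\bmod c}h(\tau-d/c),\qquad\Lambda(h,s)=\int_0^\infty h(iy)\,y^{k_h/2+s}\,\frac{dy}y .
\]
Unfolding \eqref{Hlimit} and averaging over $u$ gives, with Euler's function $\varphi$,
\[
\frac\pi3\int_{\widehat\Z^\times}\langle H^{t,u},g\rangle\,du=\sum_{c\geq1}\frac1{c^w\varphi(c)}\int_\HH\tau^{-w}\,t^{k_f/2}f_c(t\tau)\,\overline{g_c(\tau)}\,y^{k-2}\,dx\,dy .
\]
Let $s\in i\R$. We integrate against $t^s\,dt/t$, writing $\tau=i\varrho e^{i\vartheta}$ with $|\vartheta|<\pi/2$. For $h=f$ or $g$, decay at the cusps $\infty$ and $-d/c$ gives
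\[
y^{k_h/2}|h(\tau-d/c)|\ll\min(1,\ y^{-1},\ c^2|\tau|^2/y).
\]
So the whole expression converges absolutely, being
\[
\ll\sum_cc^{1-w}\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{w-2}\log^2(2c/\cos\vartheta)\,d\vartheta .
\]
Rotating the path of integration, the $t$-integral is $(\varrho e^{i\vartheta})^{-k_f/2-s}\Lambda(f_c,s)$. The form $g_c$ has real coefficients, and the $\varrho$-integral is evaluated in the same way. The result is
\begin{equation}\label{mellin}
\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^{k-2}e^{-2is\vartheta}\,d\vartheta\cdot\sum_{c\geq1}\frac{\Lambda(f_c,s)\Lambda(g_c,-s)}{c^w\varphi(c)} .
\end{equation}
The first factor is positive, because $s\in i\R$.

The passage from $f$ to $f_c$ multiplies the Fourier coefficients by Ramanujan sums. Fix $\ell$, let $\lambda_a=a_f(\ell^a)\ell^{-a(k_f-1)/2}$ with $\lambda_{-1}=0$, and put $z=\ell^{-1/2}(\ell^s+\ell^{-s})$. The Hecke recursion gives
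\[
\sum_{i\geq a}\lambda_iY^i=Y^a(\lambda_a-\lambda_{a-1}Y)\sum_{i\geq0}\lambda_iY^i .
\]
It follows that $\Lambda(f_c,s)/\Lambda(f,s)$ is multiplicative in $c$, with value $\ell^{a(1/2-s)}\beta_a(f)$ at $c=\ell^a$, where
\[
\beta_a(f)=\lambda_a-z\lambda_{a-1}+\ell^{-1}\lambda_{a-2}\qquad(a\geq1).
\]
The sum in \eqref{mellin} is therefore $\Lambda(f,s)\Lambda(g,-s)\prod_\ell P_\ell(g,s)$, with
\[
P_\ell(g,s)=1+\frac\ell{\ell-1}\sum_{a\geq1}\ell^{-aw}\beta_a(f)\beta_a(g).
\]
Deligne's bound gives $|\beta_a|\leq a(2+|z|)$. Since $w\geq4$, the product converges absolutely and is holomorphic for $|\operatorname{Re}s|<2$.

Suppose that $\Psi=0$. Then
\begin{equation}\label{vanish}
\Lambda(f,s)\sum_g\frac{\Lambda(g,-s)}{\|g\|^2}\prod_\ell P_\ell(g,s)=0
\end{equation}
on $i\R$, and hence at $s=1$. We claim that every $P_\ell(g,1)$ is positive. Here $z=\ell^{1/2}+\ell^{-3/2}$. For $\ell\geq3$,
\[
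|P_\ell(g,1)-1|\leq\frac\ell{\ell-1}(2+z)^2\sum_{a\geq1}a^2\ell^{-4a}<\frac13 .
\]
For $\ell=2$ we have $z^2=25/8$. Both numbers $\beta_1$ lie in $[-2-z,2-z]$, so their product is at least $z^2-4=-7/8$. Also $(2+z)^2<15$ and $\sum_{a\geq2}a^216^{-a}<1/50$. Thus
\[
P_2(g,1)\geq1-2\Bigl(\frac7{128}+\frac3{10}\Bigr)>0 .
\]
Finally, $\Lambda(f,1)$ and $\Lambda(g,1)$ are positive, being gamma factors times absolutely convergent Euler products, and $\Lambda(g,-1)=i^k\Lambda(g,1)$. So at $s=1$ the terms of \eqref{vanish} are non-zero and all have the same sign, a contradiction.
\end{proof}

\begin{theorem}\label{unimodular}
Let $F=\mathcal E\,G_f$. For distinct primes $N,m$ we have $\bar A(N,m)\ll(Nm)^{k/2-1}$. There is a non-zero continuous function $\Psi$ on $\R_{>0}\times\widehat\Z^\times$ such that
\[
\bar A(N,m)=\bigl(\Psi(t,u)+o(1)\bigr)(Nm)^{k/2-1}
\]
whenever $(N,m)$ tends to $(t,u)$. In particular, for a positive proportion of the pairs of primes $N,m\leq X$ there is a fundamental vector $\xi$ with $Q_0(\xi)=Nm$ and $|A_F(\xi)|\gg Q_0(\xi)^{k/2-1}$.
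\end{theorem}

\begin{proof}
The first two claims follow from Propositions \ref{exact}, \ref{limit} and \ref{nonzero}. Choose $(t,u)$ with $\Psi(t,u)\neq0$. There are $\delta>0$ and $c\geq1$ such that
\[
|\bar A(N,m)|\geq\tfrac12|\Psi(t,u)|(Nm)^{k/2-1}
\]
for all large distinct primes with $|N/m-t|<\delta$ and $N\equiv um\pmod c$. Otherwise the exceptions would contain a sequence tending to $(t,u)$. These pairs have positive proportion, by the prime number theorem for progressions. At least one of the coefficients in the average $\bar A(N,m)$ is as large as the average.
\end{proof}

The smallest example has $L=E_8$ and $f=\Delta$. Then $k=20$, and \eqref{RSbound} predicts $A_F(N,0,m)\ll(Nm)^{15/2+\varepsilon}$. The true exponent at pairs of primes is $9$.

\subsection{The exceptional domain}

The Fourier coefficients of modular forms on the $27$-dimensional exceptional domain are indexed by Hermitian $3\times3$ matrices $T$ over the integral octonions. The Resnikoff--Salda\~na exponent of $\det T$ is $k/2-9/2$. The lattice of Hermitian $2\times2$ matrices, with the determinant, is our $L_0$ for $L=E_8$.

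We use two known forms of level one. Kim in \cite{Kim} constructed a form $\mathcal K$ of weight $4$ with constant term $1$. Its coefficient at a positive semi-definite $T$ of rank one and content $a$ is $240\sigma_3(a)$, and its other coefficients vanish. Kim and Yamauchi in \cite{KY} lifted $\Delta$ to a cusp form $\mathcal G$ of weight $20$. By the formula for the Siegel series (see \cite{KKY}), its coefficient at $1\oplus\xi$ is $\sum_{d\mid\xi}d^{15}a_\Delta(Q_0(\xi)/d^2)$, which is $A_{G_\Delta}(\xi)$.

\begin{corollary}
The cusp form $\mathcal K\mathcal G$ of weight $24$ has coefficients of modulus $\gg(\det T)^9$ at $T=\mathrm{diag}(1,N,m)$, for a positive proportion of the pairs of distinct primes $N,m$. The Resnikoff--Salda\~na exponent in this weight is $15/2$.
\end{corollary}

\begin{proof}
Suppose $1\oplus\xi=T_1+T_2$ with $T_1>0$ and $T_2\geq0$ integral. The first diagonal entry of $T_2$ is $0$, so $T_2=0\oplus v$. Hence the coefficient of $\mathcal K\mathcal G$ at $1\oplus\xi$ equals that of $\mathcal E\,G_\Delta$ at $\xi$. Now apply Theorem \ref{unimodular}.
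\end{proof}

\end{document}
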